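\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{A short proof of the 5-choosability of graphs with 2 crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Keywords:} Choosability; Crossing number; Precolouring extension

\begin{abstract}
Campos and Havet, and independently Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski,
proved that graphs with crossing number at most two are $5$-choosable.
We give a short proof of this theorem. The only colouring result it relies on is
Thomassen's theorem on plane graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The \emph{crossing number} $\cro(G)$ is the
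least $k$ such that $G$ can be drawn in the plane with $k$ crossings.
Five colours suffice to colour a graph with two crossings (see Oporowski and
Zhao~\cite{OZ}). They do not suffice for three crossings, as $\cro(K_6)=3$.

Suppose that each vertex $v$ of $G$ is given a \emph{list} $L(v)$ of colours.
An \emph{$L$-colouring} is a proper colouring in which every vertex takes a
colour from its list, and $G$ is \emph{$k$-choosable} if such a colouring exists
whenever all lists have at least $k$ colours.
Thomassen~\cite{Tho} proved that planar graphs are $5$-choosable.
Erman et al.~\cite{EHLP} noticed that one crossing can be allowed, and asked
about two.

We know of three proofs that the answer is positive.
Campos and Havet~\cite{CH} colour a path between the two crossings so that
Thomassen's theorem applies to the rest of the graph. This takes long case
analyses, both of the lists and of the surroundings of the path.
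Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}, whose proof is the
shortest, first trade one crossing for a precoloured triangle. After treating
several degenerate positions separately, they colour a path that minimises a
certain score. One configuration at the end of the path resists, and they settle
it by determining the lists of five vertices and trying further paths.
Finally, Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} deduce the result from the
much more involved statement behind their theorem on distant crossings.

In this paper we give a simpler proof (Theorem~\ref{main}). Its frame comes from
earlier work. The precoloured triangle, and the reduction to it in
Section~\ref{sec:main}, are due to~\cite{DLS}.
Claims~\ref{triangle}--\ref{opposite} are routine reductions with counterparts
in~\cite{CH,DLS}. The greedy colouring of a shortest path is used in~\cite{DLS}
and, earlier, by Axenovich, Hutchinson and Lastrina~\cite{AHL}; the word
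\emph{safe} is taken from~\cite{CH}. Everything we need from these papers is
proved below.

What is new is the way the path enters the crossing, which is the hard part of
the argument in~\cite{DLS}. We take a shortest path from the triangle to the
crossing whose last vertex but one sees as many ends of the crossed edges as
possible. Then either the greedy colouring goes through, or that vertex has
degree five and can be left uncoloured until the very end. (Postponing a vertex
is a familiar device; it occurs in another setting in case (X4b) of the proof
of~\cite[Theorem~6]{DLM}.) No case distinction depends on the lists.
Moreover, we run the induction on plane graphs with four marked vertices on a
face. As a result, doubly crossed edges, crossed triangles and small cuts need no
treatment of their own.

\section{Planar graphs with a precoloured cycle}

A set of vertices is \emph{precoloured} if a proper colouring of the subgraph it
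induces has been fixed. This precolouring \emph{extends} to a graph if the other
vertices of that graph can be coloured from their lists so that the whole
colouring is proper. We use Thomassen's theorem in its usual form for arbitrary
plane graphs.

\begin{theorem}[Thomassen~\cite{Tho}]\label{thom}
Let $H$ be a plane graph in which the precoloured set is empty, or is one vertex
of the outer face, or consists of the ends of an edge of the outer face.
Suppose that the other vertices of the outer face have lists of size at least
$3$, and that all remaining vertices have lists of size at least $5$.
Then the precolouring extends to $H$.
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{cycle}
Let $D$ be a cycle of length at most $4$ in a plane graph $H$. If all vertices
not on $D$ have lists of size at least $5$, then every precolouring of $V(D)$
extends to $H$.
\end{lemma}

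\begin{proof}
The two sides of $D$ can be coloured separately, so we may assume that $D$ bounds
the outer face. Keep two consecutive vertices of $D$, delete the other one or
two, and remove the colour of each deleted vertex from the lists of its
uncoloured neighbours. These neighbours keep at least three colours and now lie
on the outer face, so Theorem~\ref{thom} applies.
\end{proof}

\section{Graphs with two crossings}

\subsection{Preliminaries}

Let $G$ be a graph with a precoloured triangle $T$, in which every other vertex
has a list of size at least $5$. By a \emph{colouring of} a set $S\subseteq V(G)$
(or of a path with vertex set $S$) we mean an extension of the precolouring to
the subgraph induced by $S\cup V(T)$. The vertices of $S\cup V(T)$ are then
\emph{coloured}, and the others are \emph{uncoloured}.

A colour in the list of an uncoloured vertex $u$ is \emph{free} if no neighbour
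of $u$ in $S$ has it. The vertices of $T-S$ are ignored here, because they will
be the precoloured vertices in Theorem~\ref{thom}. The colouring of $S$ is
\emph{safe} if every uncoloured vertex has at least three free colours. This is
automatic when $|S|\le 2$. An uncoloured vertex $v$ \emph{threatens} each of its
uncoloured neighbours that has at least two neighbours in $S$.

\begin{lemma}\label{step}
Let $v$ be a vertex left uncoloured by a safe colouring of $S$. This colouring
extends to a safe colouring of $S\cup\{v\}$ in each of the following cases:
\begin{itemize}
\item[(i)] $v$ threatens no vertex and has at most four coloured neighbours;
\item[(ii)] $v$ threatens at most one vertex and has at most one coloured
neighbour.
\end{itemize}
\end{lemma}

\begin{proof}
A vertex that is not threatened keeps three free colours whatever colour $v$
receives. So it is enough that $v$ avoid the colours of its coloured neighbours
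and three free colours of the threatened vertex, if there is one. This excludes
at most four colours.
\end{proof}

\subsection{A triangle and a crossing}

For a set $X$ of vertices of a graph $H$, let $H^X$ be the graph obtained from
$H$ by adding all missing edges between vertices of $X$. The next statement is a
plane version of the one used for the induction in~\cite{DLS}. The set $X$ stands
for the ends of two crossing edges, and it may meet $T$.

\begin{proposition}\label{key}
Let $H$ be a plane graph with a precoloured triangle $T$, in which every other
vertex has a list of size at least $5$. Let $X$ be a set of at most four vertices
incident with a common face. Then the precolouring extends to $H^X$.
\end{proposition}

\begin{proof}
Take a counter-example with as few vertices as possible, and set $G=H^X$.
If $|X|\le 3$, then $G$ is planar and Lemma~\ref{cycle} applies. So $|X|=4$.

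Put a temporary vertex in the common face and join it to the vertices of $X$,
named $v_1,v_2,v_3,v_4$ in the cyclic order of the new edges. Draw the cycle
$Q=v_1v_2v_3v_4$ closely along these edges so as to form four triangular faces,
erasing any older copies of the edges of $Q$. Add edges until the graph is a
triangulation, and delete the temporary vertex. We still have a counter-example.
Hence we may assume that $Q$ bounds a face $F$ of $H$ and that all other faces
are bounded by triangles. The only edges of $G$ that can be missing from $H$ are
the \emph{diagonals} $v_1v_3$ and $v_2v_4$. Adjacency and degrees refer to $G$
unless $H$ is mentioned.

\begin{claim}\label{triangle}
Every triangle of $H$ bounds a face. Consequently:
\begin{itemize}
\item[(a)] two consecutive vertices of $Q$ have at most one common neighbour
outside $X$;
\item[(b)] a vertex $v\notin X$ adjacent to all vertices of a cycle of $H$ has no
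other neighbour.
\end{itemize}
\end{claim}

\begin{proof}
A triangle $D$ that bounds no face splits $H$ into two smaller plane graphs $H_1$
and $H_2$ meeting in $D$, say with $T\subseteq H_1$. Mark the set $X$ in the one
that lies on the same side of $D$ as $F$, and the empty set in the other. By
minimality, the proposition applies first to $H_1$ with $T$ precoloured, and then
to $H_2$ with the resulting colouring of $D$. This colours $G$, a contradiction.

Now (a) holds because an edge of $Q$ is incident with only one face besides $F$.
In (b), the triangles formed by $v$ and the edges of the cycle bound faces, and
these faces close up around $v$.
\end{proof}

From now on, $H$ is drawn so that $T$ bounds the outer face.

\begin{claim}\label{degree}
Every vertex not on $T$ has degree at least $5$.
\end{claim}

\begin{proof}
If $v$ is an exception, colour $G-v=(H-v)^{X\setminus\{v\}}$ by minimality, and
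colour $v$ last.
\end{proof}

\begin{claim}\label{four}
If the interior of a $4$-cycle of $H$ contains a vertex, then it contains $F$.
\end{claim}

\begin{proof}
Otherwise no vertex of this interior belongs to $X$ or to $T$. Delete these
vertices, colour the rest of $G$ by minimality, and colour the interior by
Lemma~\ref{cycle}.
\end{proof}

\begin{claim}\label{opposite}
If $X$ is disjoint from $T$, then no vertex $z\notin X$ is adjacent to both ends
of a diagonal.
\end{claim}

\begin{proof}
Suppose that $z$ is adjacent to $v_1$ and $v_3$. The cycle $Q$ and the path
$v_1zv_3$ divide the plane into $F$ and two other regions. One of these two is
bounded, say the one with boundary $zv_1v_2v_3$. By Claim~\ref{four} it contains
no vertex. So the neighbours of $v_2$ are among $z,v_1,v_3,v_4$, contrary to
Claim~\ref{degree}.
\end{proof}

A \emph{link} is a path of $H$ that begins at a vertex of $T$ and ends with an
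edge of $Q$.

\begin{claim}\label{link}
Let $P$ be a link and $U\subseteq V(P)\setminus V(T)$. Every safe colouring of
$P-U$ extends to $G-U$. In particular, no link has a safe colouring.
\end{claim}

\begin{proof}
Since $P$ contains an end of each diagonal, $G-V(P)$ is the plane graph
$H'=H-V(P)$. A vertex of $H'$ with a neighbour in $P$ is joined to $P$ by an edge
of $H$; for a vertex of $X$, take an edge of $Q$. As $P$ is connected and meets
the outer face of $H$, all such vertices lie on the outer face of $H'$. So does
$T-V(P)$, which is an edge, a vertex or empty. Now apply Theorem~\ref{thom} to
$H'$, with the sets of free colours as lists.
\end{proof}

The \emph{level} of a vertex is its distance from $T$ in $G$. Let $k$ be the
smallest level of a vertex of $X$. If $k=0$, then some edge of $Q$ is a link. It
can be coloured, and any colouring of it is safe, contrary to Claim~\ref{link}.
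So $k\ge 1$. Every shortest path $p_0\cdots p_k$ from $T$ to $X$ lies in $H$, and
its vertex $p_i$ has level $i$.

\begin{claim}\label{greedy}
For every such path and every $i\le k$, the path $p_0\cdots p_i$ has a safe
colouring.
\end{claim}

\begin{proof}
This is clear for $i\le 1$. Let $i\ge 2$ and take a safe colouring of
$p_0\cdots p_{i-1}$. Comparing levels, we see that $p_{i-1}$ is the only coloured
neighbour of $p_i$, and that a vertex threatened by $p_i$ is adjacent to
$p_{i-2}$, $p_{i-1}$ and $p_i$. Such a vertex has level $i-1$, so it is not in
$X$. If there were two of them, $y$ and $y'$, then Claim~\ref{triangle}(b)
applied to the cycle $p_{i-2}yp_iy'$ would give $p_{i-1}$ degree $4$, contrary to
Claim~\ref{degree}. So Lemma~\ref{step}(ii) applies.
\end{proof}

Choose the shortest path $p_0\cdots p_k$ so that $z=p_{k-1}$ has as many
neighbours in $X$ as possible, and colour it safely. We may assume that
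$p_k=v_1$. Set $q=p_{k-2}$ if $k\ge 2$; if $k=1$, then $q$ does not exist and no
vertex counts as adjacent to it. Comparing levels gives the following.
\begin{itemize}
\item[$(*)$] If $u$ has a neighbour in $X$, then its neighbours on
$p_0\cdots p_k$ are among $q,z,v_1$. If moreover $u$ is adjacent to $q$, then $u$
has level $k-1$, and so $u\notin X$.
\end{itemize}

\medskip\noindent
{\bf Case 1: $v_1$ is the only neighbour of $z$ in $X$.}
By the choice of the path, no vertex of level $k-1$ has two neighbours in $X$.

We may assume that $z$ and $v_2$ have no common neighbour of level $k-1$. Indeed,
let $y$ be one. The $4$-cycle $D=yzv_1v_2$ has no chord and is not $Q$, so its
interior contains a vertex. By Claim~\ref{four} it contains $F$, and hence $v_3$
and $v_4$. Thus no edge of $G$ joins the interior of $D$ to its exterior. The
vertices of $D$ have level at least $k-1$, so those in its interior have level at
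least $k$. A neighbour of $v_4$ of level $k-1$ would therefore be $y$ or $z$, but
each of these already has another neighbour in $X$. So $v_4$ has no neighbour of
level $k-1$, and we exchange the names of $v_2$ and $v_4$.

It follows that $v_1$ is the only coloured neighbour of $v_2$: any other would
have level $k-1$, and so would be $z$ or, when $k=1$, a neighbour of $z$ on $T$.
Now let $u$ be threatened by $v_2$. By $(*)$, it is adjacent to two of $q,z,v_1$.
If it were adjacent to $q$, it would be a vertex of level $k-1$ adjacent to $v_2$
and to one of $z,v_1$, and we have excluded both. So $u$ is adjacent to $z$,
$v_1$ and $v_2$. Being a neighbour of $z$ other than $v_1$, it is not in $X$, so
it is unique by Claim~\ref{triangle}(a). By Lemma~\ref{step}(ii), the link
$p_0\cdots p_kv_2$ has a safe colouring, contrary to Claim~\ref{link}.

\medskip\noindent
{\bf Case 2: $z$ has at least two neighbours in $X$.}
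By Claim~\ref{opposite}, we may assume that they are exactly $v_1$ and $v_2$. By
Claim~\ref{triangle}(a), $z$ is the only common neighbour of $v_1$ and $v_2$
outside $X$. Let $P$ be the link $p_0\cdots p_kv_2$.

The coloured neighbours of $v_2$ are $v_1$, $z$ and, only when $k=1$, possibly
the two other vertices of $T$. Since $P$ has no safe colouring,
Lemma~\ref{step}(i) shows that $v_2$ threatens some vertex $y_2$. This is neither
$v_3$ nor $v_4$, whose only neighbour on $p_0\cdots p_k$ is $v_1$. Hence $y_2$ is
not adjacent to $v_1$. By $(*)$, we get that $k\ge 2$ and that $y_2$ is adjacent
to $q$, $z$ and $v_2$. The same argument for the shortest path
$p_0\cdots p_{k-1}v_2$ yields a vertex $y_1\notin X$ adjacent to $q$, $z$ and
$v_1$. Then $qy_1v_1v_2y_2$ is a cycle of $H$, and by Claim~\ref{triangle}(b) its
five vertices are the only neighbours of $z$ (see Figure~\ref{fig}).

\begin{figure}[!hbt]
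\begin{center}
\begin{tikzpicture}[scale=1.15,
  v/.style={circle,draw,fill=black,inner sep=1.6pt}]
\node[v,label=above:$q$] (q) at (0,0) {};
\node[v,fill=white,label=above left:$z$] (z) at (1.5,0) {};
\node[v,label=above:$y_1$] (y1) at (1.5,1.3) {};
\node[v,label=below:$y_2$] (y2) at (1.5,-1.3) {};
\node[v,label=above:$v_1$] (v1) at (3,0.7) {};
\node[v,label=below:$v_2$] (v2) at (3,-0.7) {};
\node[v,label=below:$v_3$] (v3) at (4.4,-0.7) {};
\node[v,label=above:$v_4$] (v4) at (4.4,0.7) {};
\draw (q)--(y1)--(v1)--(v4)--(v3)--(v2)--(y2)--(q);
\draw (y1)--(z)--(y2) (z)--(v2);
\draw[dashed] (v1)--(v3) (v2)--(v4);
\draw[ultra thick] (-1.2,0)--(q)--(z)--(v1)--(v2);
\end{tikzpicture}
\caption{Case 2. The link $P$ is bold, the diagonals are dashed, and $z$ is
coloured last.}\label{fig}
\end{center}
\end{figure}

Start again from a safe colouring of $p_0\cdots p_{k-2}$. Neither $v_1$ nor $v_2$
now has a coloured neighbour. Let $A$ be a set of four colours in the list of
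$z$, all different from the colour of $q$. Give $v_1$ a colour not in $A$, and
give $v_2$ a colour different from that of $v_1$.

This colouring of $P-z$ is safe. Indeed, $z$ has three free colours in $A$. By
$(*)$, any other uncoloured neighbour of $v_1$ or $v_2$ has its neighbours in
$P-z$ among $q,v_1,v_2$. It is not adjacent to all three, for it would then be a
second common neighbour of $v_1$ and $v_2$ outside $X$.

By Claim~\ref{link}, the colouring extends to $G-z$. Among the neighbours of $z$,
only $y_1$, $y_2$ and $v_2$ can have a colour in $A$. So a colour of $A$ is left
for $z$, and $G$ is coloured. This contradiction completes the proof.
\end{proof}

\subsection{Main theorem}\label{sec:main}

\begin{theorem}[\cite{CH,DLS}]\label{main}
If $\cro(G)\le 2$, then $G$ is $5$-choosable.
\end{theorem}

\begin{proof}
Let $L$ assign at least five colours to each vertex, and draw $G$ with $\cro(G)$
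crossings. As is standard, in such a drawing no edge crosses itself or an edge
with which it shares an end. By Theorem~\ref{thom}, we may assume that two edges
$xx'$ and $yy'$ cross at a point $c$. Name their four ends so that the other
crossing, if any, lies neither on the arc from $x$ to $c$ nor on the arc from $y$
to $c$.

Turn $c$ into a vertex subdividing both edges. The edges $cx$ and $cy$ are
uncrossed and consecutive around $c$, so we can draw an uncrossed edge $xy$
closely along them, erasing the older edge $xy$ if there is one. The resulting
graph $G'$ has at most one crossing, and its triangle $T=xyc$ is uncrossed. If a
crossing remains, let $X$ be the set of ends of its two edges, and obtain $H$
from $G'$ by deleting these edges. Otherwise set $X=\emptyset$ and $H=G'$. Then
$H$ is a plane graph containing $T$, the vertices of $X$ are incident with a
common face, and $G'\subseteq H^X$.

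Precolour $x$ and $y$ with distinct colours $\alpha\in L(x)$ and $\beta\in L(y)$,
and precolour $c$ with a colour $\gamma$ that is in no list. Replace the lists of
$x'$ and $y'$ by
\[
(L(x')\setminus\{\alpha\})\cup\{\gamma\}
\qquad\text{and}\qquad
(L(y')\setminus\{\beta\})\cup\{\gamma\}.
\]
By Proposition~\ref{key}, the precolouring extends to $G'$. Since $x'$ and $y'$
are adjacent to $c$, neither is coloured $\gamma$. So they take colours from
their original lists, different from $\alpha$ and $\beta$ respectively. Every
edge of $G$ other than $xx'$ and $yy'$ is an edge of $G'$, so we have an
$L$-colouring of $G$.
\end{proof}

\end{document}
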